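\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathrm{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ft}{\widehat}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\title[The sign uncertainty principle in twelve dimensions]
{The sign uncertainty principle in twelve dimensions\\
via Fej\'er kernels and theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cohn and
Gon\c{c}alves that the optimal constant in the uncertainty principle of
Bourgain, Clozel, and Kahane is $\sqrt{2}$ in twelve dimensions. For the
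lower bound, we attach an antisymmetric matrix to each integrable function
fixed by the Fourier transform, and we control its row sums with the Fej\'er
kernel. This argument uses neither modular forms nor approximation by
Schwartz functions. For the upper bound, we write the extremal function as
$h+\ft h-p$, where $p$ is an integral of Gaussians that visibly satisfies
$\ft p=p$, and $h(x)=\cos(\pi|x|^2)p(x)$. Computing $\ft h$ takes only
Poisson summation over $\Z$ and one application of Cauchy's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The sign uncertainty principle limits how soon a function and its Fourier
transform can both become nonnegative, given that neither is positive at the
origin. It was discovered by Bourgain, Clozel, and Kahane \cite{BCK} in
connection with zeta functions of number fields. To state it, we write
\[
\ft f(\xi)=\int_{\R^d} f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx,
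\]
and we let $\A_+(d)$ consist of the continuous, even functions
$f\colon\R^d\to\R$ for which
\begin{enumerate}
\item $f$ and $\ft f$ are integrable,
\item $f(0)\le0$ and $\ft f(0)\le0$, and
\item $f$ and $\ft f$ are nonnegative outside some ball.
\end{enumerate}
With $r(f)=\inf{}\{R\ge0 : f(x)\ge0 \text{ for } |x|\ge R\}$, the principle
asserts that the constant
\[
\bA_+(d)=\inf_{f\in\A_+(d)\setminus\{0\}}\sqrt{r(f)r(\ft f\,)}
\]
is positive.

The infimum is always attained \cite{GOS}, and recent work released by OpenAI
shows that $\bA_+(d)\sim\sqrt d/\pi$ as $d\to\infty$ (see the accounts in
\cite{E,L}). The only known exact value is given by the following theorem,
which we reprove in full.

\begin{theorem}[Cohn and Gon\c{c}alves \cite{CG}]\label{thm:main}
The constant $\bA_+(12)$ equals $\sqrt2$. It is attained by a radial Schwartz
function $f\in\A_+(12)$ with $\ft f=f$, $f(0)=0$, and $r(f)=\sqrt2$. In the
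variable $|x|$, this function vanishes to order exactly $2$ at $0$, exactly
$1$ at $\sqrt2$, and exactly $2$ at $\sqrt{2j}$ for each integer $j\ge2$.
\end{theorem}

The lower bound in \cite{CG} starts from the modularity of the Eisenstein
series $E_6$, which yields a summation formula for Gaussians. A density
argument from \cite{RV} extends the formula to radial Schwartz functions, and
rotational averaging and mollification then bring it to bear on $\A_+(12)$.
We replace all of these steps by the observation that if $g$ is integrable and
$\ft g=g$, then the matrix
\begin{equation}\label{eq:M}
M_{m,n}=\frac1{m^6}\int_{\R^{12}}g(x)\cos\big(\pi n|x|^2/m\big)\,dx
\qquad(m,n\ge1)
\end{equation}
is antisymmetric, so that its entries sum to zero. When $g\in\A_+(12)$ and
$r(g)<\sqrt2$, positivity of the Fej\'er kernel makes every row sum
nonnegative. The row sums therefore vanish, which forces $g$ to have roots. A
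dilation argument taken from \cite{CG} finishes the proof. The link between
the Fourier transform and the map $t\mapsto-1/t$ on the real line, through the
functions $e^{\pi it|x|^2}$, has been used before in the study of Fourier
uniqueness \cite{BHMRV,HM}.

The upper bound in \cite{CG} relies on the integral transform that Viazovska
invented for sphere packing \cite{V,CKMRV}. One finds a weakly holomorphic
modular form satisfying a three-term functional equation, and integrates
transforms of it along four contours. Feigenbaum, Grabner, and Hardin
\cite{FGH} carried out this method in all dimensions divisible by $4$, and Lee
\cite{L} recovered the bound $\bA_+(12)\le\sqrt2$ from their family.

We arrive at the same function as \cite{CG}, up to scaling, and we keep
Viazovska's basic idea: multiply a Laplace transform by a trigonometric factor
to create roots, and compute Fourier transforms by the substitution
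$z\mapsto-1/z$ and a shift of contour. What changes is the reason why
$\ft f=f$. We start from
\[
p(x)=\int_0^\infty
\frac{e^{-\pi t|x|^2}}{\big(\sum_{n\in\Z}e^{-\pi n^2t}\big)^8}\,dt,
\]
which is its own Fourier transform by the substitution $t\mapsto1/t$, and we
show that the extremal function is
\begin{equation}\label{eq:decomposition}
f=h+\ft h-p,\qquad\text{where } h(x)=\cos\big(\pi|x|^2\big)p(x).
\end{equation}
This takes a single integral over a semicircle. It makes no use of the
three-term equation, the discriminant $\Delta$, Jacobi's quartic identity, or
any product formula.

Both halves of the proof rest on the Fourier transform of a Gaussian. We write
$e_z(x)=e^{\pi iz|x|^2}$ for $x\in\R^{12}$, so that
\begin{equation}\label{eq:gaussian}
\ft{e_z}=-z^{-6}e_{-1/z}
\end{equation}
for $z$ in the upper half-plane $\h$. We prove the lower bound in
Section~\ref{section:optimality} and construct $f$ in
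Section~\ref{section:construction}. Section~\ref{section:comparison}, which is
not needed for the proof, matches our formulas with those of \cite{CG}.

\section{Optimality in dimension $12$}\label{section:optimality}

Our first goal is the inequality $\bA_+(12)\ge\sqrt2$. The functions in this
section need not be radial or smooth.

\begin{lemma}\label{lemma:antisymmetric}
Suppose $g\colon\R^{12}\to\R$ is integrable and $\ft g=g$, and define
$M_{m,n}$ by \eqref{eq:M}. Then $\sum_{m,n\ge1}M_{m,n}$ converges absolutely
and equals $0$.
\end{lemma}

\begin{proof}
For $z\in\h$, Fubini's theorem and \eqref{eq:gaussian} give
\[
\int g\,e_z=\int\ft g\,e_z=\int g\,\ft{e_z}=-z^{-6}\int g\,e_{-1/z}.
\]
Since $|e_z|\le1$ and $|e_{-1/z}|\le1$, we may let $z\to n/m$ by dominated
convergence. Taking real parts yields $M_{m,n}=-M_{n,m}$. Consequently
\[
|M_{m,n}|\le\|g\|_1\min\big(m^{-6},n^{-6}\big)\le\|g\|_1(mn)^{-3}.
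\]
Thus the sum converges absolutely, and it vanishes by antisymmetry.
\end{proof}

To sum a single row, we use the Fej\'er kernel of period $2$,
\[
K_N(s)=1+2\sum_{n=1}^N\Big(1-\frac nN\Big)\cos(\pi ns)
=\frac{\sin^2(\pi Ns/2)}{N\sin^2(\pi s/2)}.
\]
It is nonnegative, and it is at least $4N/\pi^2$ within distance $1/N$ of any
even integer, because $2y/\pi\le\sin y\le y$ for $0\le y\le\pi/2$.

\begin{lemma}\label{lemma:roots}
If $g\in\A_+(12)$ satisfies $\ft g=g$ and $r(g)<\sqrt2$, then $g(x)=0$
whenever $|x|^2$ is a positive even integer.
\end{lemma}

\begin{proof}
Fix $R$ with $r(g)<R<\sqrt2$, and fix $m\ge1$. Because $\sum_nM_{m,n}$
converges absolutely,
\[
\lim_{N\to\infty}\int_{\R^{12}}g(x)K_N\big(|x|^2/m\big)\,dx
=\ft g(0)+2m^6\sum_{n\ge1}M_{m,n}.
\]
On the ball $|x|\le R$, the angle $\pi|x|^2/(2m)$ is at most
$\pi R^2/2<\pi$, so its sine is at least $c|x|^2$ for some $c=c(m,R)>0$.
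Hence $K_N(|x|^2/m)\le c^{-2}N^{-1}|x|^{-4}$ there. As $g$ is bounded and
$|x|^{-4}$ is locally integrable in $\R^{12}$, the ball contributes nothing to
the limit. Using $g\ge0$ outside the ball and $\ft g(0)\le0$, we obtain
\begin{equation}\label{eq:rows}
0\le\lim_{N\to\infty}\int_{|x|>R}g(x)K_N\big(|x|^2/m\big)\,dx
\le2m^6\sum_{n\ge1}M_{m,n}.
\end{equation}
Every row sum is therefore nonnegative, and so all of them vanish by
Lemma~\ref{lemma:antisymmetric}. In particular, the limit in \eqref{eq:rows}
is $0$ when $m=1$.

Now suppose $|x_0|^2=2j$ for an integer $j\ge1$ and $g(x_0)\ne0$. Then $g$ is
bounded below by a positive constant on a small ball about $x_0$ contained in
$\{|x|>R\}$. The shell $\big||x|^2-2j\big|\le1/N$ meets this ball in a set of
volume at least $c'/N$, with $c'>0$ independent of $N$, and
$K_N(|x|^2)\ge4N/\pi^2$ on the shell. Thus the limit for $m=1$ is positive,
which is a contradiction.
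\end{proof}

The remaining step is the dilation argument of \cite[Section~2.1]{CG}.

\begin{proposition}\label{prop:lower}
Every nonzero $f\in\A_+(12)$ satisfies $r(f)r(\ft f\,)\ge2$.
\end{proposition}

\begin{proof}
Suppose $r(f)r(\ft f\,)<2$, and let $f_\lambda(x)=f(\lambda x)$. The radii
$r(f_\lambda)=r(f)/\lambda$ and $r(\ft{f_\lambda})=\lambda r(\ft f\,)$ are
both less than $\sqrt2$ for all $\lambda$ in some nonempty open interval
$I\subset(0,\infty)$. For these $\lambda$, Lemma~\ref{lemma:roots} applies to
$g=f_\lambda+\ft{f_\lambda}$. Both summands are nonnegative on the spheres
$|x|=\sqrt{2j}$ with $j\ge1$, so both vanish there.

In other words, $f$ vanishes at all radii $\lambda\sqrt{2j}$ and $\ft f$ at
all radii $\sqrt{2j}/\lambda$, where $\lambda\in I$ and $j\ge1$. Since
$(j+1)/j\to1$, each of these families includes every sufficiently large
radius. Hence $f$ has compact support, which makes $\ft f$ real analytic. But
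$\ft f$ has compact support too, and so $f=0$.
\end{proof}

\section{Theta series and the extremal function}\label{section:construction}

We now construct the function in Theorem~\ref{thm:main}. We define it by a
formula that displays its roots, signs, and decay, and then prove that it has
the form \eqref{eq:decomposition}.

\subsection{Two theta series}

For $z\in\h$, let $q=e^{\pi iz}$ and
\[
\Theta_{10}(z)=\sum_{n\in\Z}e^{\pi i(n+1/2)^2z},\qquad
\Theta_{00}(z)=\sum_{n\in\Z}e^{\pi in^2z}.
\]
We will work with the meromorphic functions
\begin{equation}\label{eq:series}
\begin{split}
\alpha(z)&=\Theta_{10}(z)^{-8}
=2^{-8}q^{-2}\big(1+q^2+q^6+q^{12}+\cdots\big)^{-8},\\
\beta(z)&=\Theta_{00}(z)^{-8}=\big(1+2q+2q^4+2q^9+\cdots\big)^{-8}.
\end{split}
\end{equation}
They satisfy
\begin{equation}\label{eq:laws}
\alpha(z+1)=\alpha(z),\qquad
\beta(z)=z^4\beta(-1/z),\qquad
\alpha(z)=z^4\beta(1-1/z).
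\end{equation}
The first identity holds because $\alpha$ depends only on $q^2$. It suffices
to check the other two for $z=it$ with $t>0$, where they follow from the cases
$s=0$ and $s=1/2$ of the Poisson summation formula
\[
\sum_{n\in\Z}e^{-\pi(n+s)^2t}
=t^{-1/2}\sum_{n\in\Z}e^{2\pi ins}e^{-\pi n^2/t}.
\]

Let
\[
D=\{z\in\h : 0\le\Re z\le1 \text{ and } |z-1/2|\ge1/2\}
\]
be the hyperbolic triangle with vertices $0$, $1$, and $\infty$.

\begin{lemma}\label{lemma:bounds}
The function $\alpha$ has no poles in $D$. Moreover, there are constants $C$
and $C_N$ such that for all $z\in D$, $t>0$, and $N\ge0$,
\begin{gather}
|\alpha(z)|\le Ce^{2\pi\Im z},\label{eq:alpha-bound}\\
0<\beta(it)\le\min\big(1,t^4\big),\label{eq:beta-bound}\\
0<\alpha(it)-\beta(it)\le C_Nt^Ne^{2\pi t}.\label{eq:difference}
\end{gather}
\end{lemma}

\begin{proof}
If $\Im z\ge1/2$, then $|q|\le e^{-\pi/2}<1/4$, and each series in parentheses
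in \eqref{eq:series} is within $2\sum_{n\ge1}4^{-n}=2/3$ of $1$. Thus
$q^2\alpha$ and $\beta$ are bounded on this half-plane. If instead
$z=x+iy\in D$ with $y<1/2$, then $y^2\ge x(1-x)\ge\min(x,1-x)^2$, so one of
the points $w=z$ and $w=z-1$ satisfies $|\Re w|\le y$. For that point, $|w|<1$
and $\Im(1-1/w)=y/|w|^2\ge1/(2y)>1$. Hence
$\alpha(z)=\alpha(w)=w^4\beta(1-1/w)$ is bounded on this part of $D$. This
rules out poles and proves \eqref{eq:alpha-bound}.

The series shows that $0<\beta(it)\le1$, and then $\beta(it)=t^4\beta(i/t)$
gives \eqref{eq:beta-bound}. Finally, \eqref{eq:laws} implies that
\[
\alpha(it)-\beta(it)
=t^4\Big(\sum_{n\in\Z}(-1)^ne^{-\pi n^2/t}\Big)^{-8}
-t^4\Big(\sum_{n\in\Z}e^{-\pi n^2/t}\Big)^{-8}.
\]
This quantity is positive, because the first sum is smaller than the second in
absolute value. It is $O(e^{-\pi/t})$ as $t\to0$, because both sums are
$1+O(e^{-\pi/t})$, and it is at most $Ce^{2\pi t}$ by \eqref{eq:alpha-bound}.
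These facts prove \eqref{eq:difference}.
\end{proof}

\subsection{Roots and decay}

Consider the Laplace transforms
\[
a(u)=\int_0^\infty\alpha(it)e^{-\pi ut}\,dt
\quad\text{and}\quad
b(u)=\int_0^\infty\beta(it)e^{-\pi ut}\,dt,
\]
which converge for $\Re u>2$ and $\Re u>0$, respectively. We continue them as
in \cite{V}, by integrating the leading terms separately. By
\eqref{eq:series},
\[
\alpha(it)=\frac{e^{2\pi t}}{256}-\frac1{32}+O\big(e^{-2\pi t}\big)
\quad\text{and}\quad
\beta(it)=1+O\big(e^{-\pi t}\big)
\]
as $t\to\infty$. Therefore
\begin{equation}\label{eq:poles}
a(u)=\frac1{256\pi(u-2)}-\frac1{32\pi u}+a_0(u)
\quad\text{and}\quad
b(u)=\frac1{\pi u}+b_0(u),
\end{equation}
where $a_0$ and $b_0$ are holomorphic for $\Re u>-1$ and real for real $u$.
From now on $a$ and $b$ denote these continuations. Define
\begin{equation}\label{eq:f}
F(u)=\big(1-\cos(\pi u)\big)\big(a(u)-b(u)\big)
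\quad\text{and}\quad
f(x)=F\big(|x|^2\big).
\end{equation}

\begin{proposition}\label{prop:shape}
The function $f\colon\R^{12}\to\R$ is a radial Schwartz function with
$r(f)=\sqrt2$, and it vanishes to the orders stated in
Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By \eqref{eq:poles}, the only singularities of $a-b$ in $\Re u>-1$ are simple
poles at $0$ and $2$, with residues $-33/(32\pi)$ and $1/(256\pi)$. The factor
$1-\cos(\pi u)$ has a double root at each even integer. Thus $F$ is
holomorphic for $\Re u>-1$ and has simple roots at $0$ and $2$. For $u>2$ we
have $a(u)-b(u)>0$ by \eqref{eq:difference}, so $F$ is nonnegative there, with
roots of order exactly $2$ at $4,6,8,\dots$. The substitution $u=|x|^2$
doubles the order at the origin and preserves the other orders. Since $F$
changes sign at $2$, we have $r(f)=\sqrt2$.

As in \cite[Section~2]{FGH}, the decay can be read from the Laplace transform.
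For all integers $k,N\ge0$, the bound \eqref{eq:difference} gives
\[
\big|(a-b)^{(k)}(u)\big|
\le C_N\pi^k\int_0^\infty t^{N+k}e^{-\pi(u-2)t}\,dt=O\big(u^{-N}\big)
\]
as $u\to\infty$. Hence $F$ is smooth on $[0,\infty)$ and rapidly decreasing
together with all its derivatives, and so $f$ is a Schwartz function.
\end{proof}

\subsection{The Fourier transform}

Let $p(x)=b(|x|^2)$ be the function from the introduction. In this subsection,
Fourier transforms are taken in $L^2(\R^{12})$, and identities between
functions on $\R^{12}$ are understood to hold almost everywhere.

\begin{lemma}\label{lemma:transform}
The function $p$ lies in $L^2(\R^{12})$ and satisfies $\ft p=p$. The Fourier
transform of $e^{-\pi i|x|^2}p(x)$ is
$\big(1-e^{\pi i|\xi|^2}\big)a\big(|\xi|^2\big)$.
\end{lemma}

\begin{proof}
We have $\|e_z\|_2=(2\Im z)^{-3}$, and
$\int_0^\infty\beta(it)t^{-3}\,dt<\infty$ by \eqref{eq:beta-bound}. Therefore
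the integrals
\[
p=\int_0^\infty\beta(it)\,e_{it}\,dt
\quad\text{and}\quad
e_{-1}p=\int_0^\infty\beta(it)\,e_{it-1}\,dt
\]
converge absolutely in $L^2(\R^{12})$, and we may take Fourier transforms
under the integral sign. For the first of them, \eqref{eq:gaussian} and
\eqref{eq:laws} give
\[
\ft p=\int_0^\infty\beta(it)\,t^{-6}e_{i/t}\,dt
=\int_0^\infty\beta(i/t)\,e_{i/t}\,\frac{dt}{t^2}=p.
\]

For the second, put $w=it-1$ and $z=-1/w$. As $t$ runs from $0$ to $\infty$,
the point $z$ runs from $1$ to $0$ along the semicircular side $\gamma$ of
$D$. We have $dz=iw^{-2}\,dt$, and $\beta(it)=\beta(1-1/z)=w^4\alpha(z)$ by
\eqref{eq:laws}. Thus
\[
\beta(it)\,\ft{e_w}\,dt=-w^{-2}\alpha(z)\,e_z\,dt=i\alpha(z)\,e_z\,dz,
\]
and the Fourier transform of $e_{-1}p$ is $J(|\xi|^2)$, where
\[
J(u)=i\int_\gamma\alpha(z)e^{\pi iuz}\,dz.
\]
The function $J$ is entire, because $\alpha$ is bounded on $\gamma$.

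For real $u>2$, the integrand has absolute value at most
$Ce^{-\pi(u-2)\Im z}$ throughout $D$, by \eqref{eq:alpha-bound}. Apply
Cauchy's theorem to the part of $D$ where
$\varepsilon\le\Im z\le1/\varepsilon$, and let $\varepsilon\to0$. The
horizontal edges contribute nothing in the limit, since the two lower ones
shrink to points and the integrand tends to zero uniformly on the upper one.
As $\alpha$ has period $1$, we find that
\[
J(u)=i\bigg(\int_1^{1+i\infty}-\int_0^{i\infty}\bigg)
\alpha(z)e^{\pi iuz}\,dz=\big(1-e^{\pi iu}\big)a(u).
\]
By analytic continuation, the two outer expressions agree for $\Re u>-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h(x)=\cos(\pi|x|^2)p(x)$. On even functions, the Fourier transform
commutes with taking real parts, so Lemma~\ref{lemma:transform} shows that
\[
\ft h(\xi)=\big(1-\cos\big(\pi|\xi|^2\big)\big)a\big(|\xi|^2\big).
\]
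Comparing with \eqref{eq:f} gives $f=h+\ft h-p$. The Fourier transform
exchanges $h$ and $\ft h$ and fixes $p$. Hence $\ft f=f$ almost everywhere,
and then everywhere by continuity. Together with
Proposition~\ref{prop:shape}, this shows that $f$ belongs to $\A_+(12)$ and
has all the required properties. In particular $\bA_+(12)\le\sqrt2$, and
Proposition~\ref{prop:lower} is the reverse inequality.
\end{proof}

\section{Comparison with the modular form proof}\label{section:comparison}

We close by locating the two modular forms of \cite{CG} in the argument above.

The Eisenstein series appears if one evaluates the row sums of $M$ instead of
merely finding their signs. If $g$ is a real, radial Schwartz function with
$\ft g=g$, then computing the limit in the proof of Lemma~\ref{lemma:roots} in
polar coordinates gives
\[
2\sum_{n\ge1}M_{m,n}
=\frac{8\pi^6}{15}\sum_{k\ge1}k^5g\big(\sqrt{2mk}\big)-\frac{g(0)}{m^6},
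\]
where $g(\rho)$ denotes the value of $g$ at radius $\rho$. Since
$\zeta(6)=\pi^6/945$, Lemma~\ref{lemma:antisymmetric} becomes
\[
g(0)=504\sum_{j\ge1}\sigma_5(j)g\big(\sqrt{2j}\big),
\qquad\text{where }\sigma_5(j)=\sum_{k\mid j}k^5.
\]
This is the summation formula attached to $E_6$. Thus, exchanging $m$ and $n$
plays the same role here as in the classical proof that $\sum(mz+n)^{-6}$ is
modular. Performing the exchange directly on $g$ is what removes the need to
approximate $g$.

The extremal function in \cite{CG} is given for $|x|>\sqrt2$ by
\[
\sin^2\big(\pi|x|^2/2\big)\int_0^\infty\psi(it)e^{-\pi|x|^2t}\,dt,
\qquad\text{where }
\psi=\frac{\big(\Theta_{00}^4+\Theta_{10}^4\big)\Theta_{01}^{12}}{\Delta}
\]
and $\Theta_{01}(z)=\Theta_{00}(z+1)$. The classical identities
$\Theta_{01}^4=\Theta_{00}^4-\Theta_{10}^4$ and
$256\Delta=(\Theta_{00}\Theta_{01}\Theta_{10})^8$ reduce $\psi$ to
\[
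256\,\frac{\Theta_{00}^8-\Theta_{10}^8}{\Theta_{00}^8\Theta_{10}^8}
=256(\alpha-\beta),
\]
so that function is $128f$. Viazovska \cite{V} likewise obtained her modular
form for the $-1$ eigenfunction in dimension $8$ as the difference between a
form of period $1$ and one of its transforms. Our proof keeps the two terms
apart. Neither gives a Schwartz function by itself, but both give functions in
$L^2(\R^{12})$, and that is enough to compute the Fourier transform.

\end{document}
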